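# On the boundedness of noncommutative martingale paraproducts and the operator-valued $T(1)$ problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all symbols whose noncommutative martingale paraproduct is bounded on $L_2$, for an arbitrary filtration of a semifinite von Neumann algebra. Up to its boundary, the unit ball of these symbols is the image of the column $bmo$ space under an explicit map. This gives the exact norm.

The same method yields a $T(1)$ theorem with necessary and sufficient conditions for singular integrals with operator-valued kernels. The condition of David and Journé has to be corrected by one quadratic term.

For $1<p<\infty$ we characterize the Schatten class membership of paraproducts for every filtration by direct sums of matrix algebras, without any regularity assumption.

Finally, we show that no single space of symbols describes the boundedness of operator-valued commutators. Among dilation invariant Fourier multipliers, the commutators of $T_1$ dominate those of $T_2$ exactly when $T_2$ is a commutator Lipschitz function of $T_1$.

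**Contents.** 1. Introduction. 2. Preliminaries. 3. Proof of Theorem 1.1. 4. Proof of Theorem 1.2. 5. Proof of Theorem 1.3. 6. Proof of Theorem 1.4.

## 1. Introduction

The boundedness of a Hankel operator is governed by $BMO$, and its Schatten class membership by a Besov space. This goes back to Nehari [Ne] and Peller [Pe]. The same spaces govern commutators of singular integrals with multiplication operators, by the work of Coifman, Rochberg and Weiss [CRW], Janson and Wolff [JW] and Hytönen [H]. They also govern martingale paraproducts, as shown by Chao and Peng [CP]. Through paraproducts, $BMO$ enters the $T(1)$ theorem of David and Journé [DJ].

For operator-valued symbols much less is known about boundedness than about Schatten classes. Wei and Zhang [WZ], following Pott and Smith [PS], extended the Schatten class theory to operator-valued commutators and to three families of noncommutative martingales. They left open when a noncommutative martingale paraproduct is bounded, and pointed out the link with the operator-valued $T(1)$ problem. For commutators they found a sufficient condition and a necessary one which do not match. This paper is about these questions.

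We begin with paraproducts. Let $(\mathcal M,\tau)$ be a semifinite von Neumann algebra with a filtration $(\mathcal M_k)_{k\in\mathbb Z}$ and conditional expectations $\mathcal E_k$. A symbol $b$ is a sequence of martingale differences $(d_kb)$; see Subsection 2.1. Its paraproduct is
$$\pi_b(f)=\sum_k d_kb\cdot f_{k-1},\qquad f\in L_2(\mathcal M).$$
Put
$$\beta_k(b)=\mathcal E_k|d_{k+1}b|^2,\qquad P_k(b)=\sum_{j\ge k}\mathcal E_k\beta_j(b),\qquad \|b\|_{bmo_c}=\sup_k\|P_k(b)\|^{1/2}.$$

One always has $\|b\|_{bmo_c}\le\|\pi_b\|$, and in the commutative case the two are equivalent. For dyadic martingales with values in $d\times d$ matrices, the best constant in the reverse inequality has order $\log d$. This is due to Katz [K], Nazarov, Treil and Volberg [NTV], and Nazarov, Pisier, Treil and Volberg [NPTV]. Mei [M] showed that even a bounded symbol can have an unbounded paraproduct. Blasco and Pott [BP] expressed $\pi_b^*\pi_b$ through the square function of $b$ and derived sufficient conditions by iteration.

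Our first theorem describes all bounded paraproducts. The geometric mean of two positive invertible operators is $x\#y=x^{1/2}(x^{-1/2}yx^{-1/2})^{1/2}x^{1/2}$. For $c\in bmo_c$, define a new symbol $\Phi(c)$ by
$$d_{k+1}\Phi(c)=d_{k+1}c\cdot G_k^{-1},\qquad G_k=V_k\#\mathcal E_kV_{k+1},\qquad V_k=1+P_k(c).\tag{1.1}$$

**Theorem 1.1.** *For every filtration,*
$$\{b:\|\pi_b\|<1\}\subset\Phi(bmo_c)\subset\{b:\|\pi_b\|\le1\}.$$
*Hence $\pi_b$ is bounded on $L_2(\mathcal M)$ if and only if $b=\lambda\Phi(c)$ for some $\lambda>0$ and $c\in bmo_c$. Moreover, $\|\pi_b\|$ is the infimum of such $\lambda$.*

Note that $1\le G_k\le1+\|c\|_{bmo_c}^2$. In a commutative algebra such factors preserve $bmo_c$, and one recovers the classical criterion. In general they decide the matter. Although $\pi_c$ may be unbounded, multiplying the differences of $c$ on the right by suitable predictable factors between $(1+\varepsilon)^{-1}$ and $1$ gives a paraproduct of norm at most $\varepsilon^{-1/2}\|c\|_{bmo_c}$. Every bounded paraproduct arises in this way.

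We turn to the $T(1)$ problem. Let $T$ be a singular integral on $\mathbb R^n$ whose standard kernel takes values in a semifinite von Neumann algebra $\mathcal N$; see Subsection 2.3. The existing theorems give sufficient conditions for its boundedness. Hytönen and Weis [HW] and Hänninen and Hytönen [HH] take $T(1)$ and $T^*(1)$ in $BMO$ with values in UMD spaces of operators. Hong, Liu and Mei [HLM] assume the symmetry $T(1)=T^*(1)^*$ and a $BMO$ condition in operator norm. Chen and Hong [CH] treat matrix kernels, with a logarithmic loss in the dimension.

A necessary and sufficient condition cannot treat $T(1)$ and $T^*(1)$ separately. Indeed, multiplication by one of Mei's symbols is a bounded operator $T$ with zero kernel for which $\pi_{T(1)}$ is unbounded. We therefore put them together:
$$B_T=\begin{pmatrix}0&T^*(1)\\ T(1)&0\end{pmatrix}.$$
This is a symbol for the dyadic filtration of $L_\infty(\mathbb R^n)\otimes\mathbb M_2\otimes\mathcal N$. For $X_k\in\mathcal M_k$ write $d_kX_k=X_k-\mathcal E_{k-1}X_k$. For $c\in bmo_c$, let $s(c)^2$ be the symbol with differences $d_kP_k(c)$. These are the martingale differences of the square $\sum_k\beta_k(c)$ of the conditioned square function, whenever that sum converges.

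**Theorem 1.2.** *The following are equivalent.*

*(i) $T$ is bounded on $L_2(\mathbb R^n,L_2(\mathcal N))$.*

*(ii) $T$ has the weak boundedness property, and for some $\lambda>0$ and $c\in bmo_c$,*
$$B_T=\lambda\big(c-s(c)^2\big).$$

*(iii) $T$ has the weak boundedness property, and for some $\lambda>0$ the sequences defined by*
$$X_N=0,\qquad X_{k-1}=\mathcal E_{k-1}X_k+\mathcal E_{k-1}\big|\lambda^{-1}d_kB_T+d_kX_k\big|^2\quad(k\le N)$$
*are bounded uniformly in $k$ and $N$.*

*Moreover, let $C_K$ be the kernel constant, $\alpha$ the Hölder exponent and $w(T)$ the weak boundedness constant. Then*
$$C_K+\|T\|\approx_{n,\alpha}C_K+w(T)+\inf\{\lambda:\text{(ii) holds with }\|c\|_{bmo_c}\le1\}.$$

Deleting $s(c)^2$ from (ii), or $d_kX_k$ from (iii), leaves exactly the condition of David and Journé, that $T(1)$ and $T^*(1)$ lie in dyadic column $BMO$. No symmetry or geometric hypothesis is made, and the constants do not depend on $\mathcal N$.

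For Schatten classes a linear answer survives. Let $\mathcal B$ be a semifinite algebra with a filtration $\mathcal B_k=\bigoplus_{v\in\mathcal V_k}\mathbb M_{n_v}$, where each $\mathcal V_k$ is countable. Let $z_v$ be the unit of the block $v$, and $t_v$ the trace of its minimal projections. Take $\mathcal M=\mathcal B\otimes\mathcal N$ and $\mathcal M_k=\mathcal B_k\otimes\mathcal N$. Let $z_k^m$ be the sum of those $z_v$, $v\in\mathcal V_k$, for which $2^m\le n_v/t_v<2^{m+1}$. Define
$$\|b\|_{\mathbf B_p}^p=\sum_{m\in\mathbb Z}2^m\Big\|\Big(\sum_kz_k^m\beta_k(b)\Big)^{1/2}\Big\|_{L_p(\mathcal M)}^p.$$

**Theorem 1.3.** *For $1<p<\infty$ and every such filtration,*
$$\|\pi_b\|_{L_p(B(L_2(\mathcal B))\otimes\mathcal N)}\approx_p\|b\|_{\mathbf B_p}.$$
*The constants depend only on $p$. No such uniform equivalence holds for $p=1$.*

For $d$-adic martingales, the CAR algebra and $\bigotimes\mathbb M_d$, the ratio $n_v/t_v$ equals $d^k$, $2^k$ and $d^{2k}$ respectively. In these cases we recover the range $p>1$ of [WZ, Theorems 1.2–1.4]. The theorem also covers non-homogeneous martingales, all AF filtrations, and group algebras of locally finite groups.

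Our last topic is the boundedness of $[T,M_b]$, where $T$ is scalar and $b$ is operator-valued. For scalar $b$, all non-degenerate kernels give the same space $BMO$ [H]. For operator-valued $b$, the Hilbert transform is covered by Page's theorem [Pa]. For general non-degenerate kernels, [WZ, Theorems 1.10 and 1.11] place the answer between $BMO$ in operator norm and $BMO_{cr}$. We show that no single space fills this gap.

Following [AP], a function $\varphi$ on a compact set $F\subset\mathbb C$ is *commutator Lipschitz with constant $C$* if
$$\|[\varphi(\Delta),a]\|\le C\|[\Delta,a]\|$$
for all square matrices $a$ and all diagonal matrices $\Delta$ of the same size with entries in $F$.

**Theorem 1.4.** *Let $\rho>1$, and let $m_1,m_2$ be continuous on $\mathbb R^n\setminus\{0\}$ with $m_i(\rho\xi)=m_i(\xi)$. Let $T_1,T_2$ be the corresponding Fourier multipliers. For $C>0$ the following are equivalent.*

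*(i) $\|[T_2,M_b]\|\le C\|[T_1,M_b]\|$ on $L_2(\mathbb R^n,L_2(\mathcal N))$, for all $\mathcal N$ and all $b\in L_\infty(\mathbb R^n)\otimes\mathcal N$.*

*(ii) $m_2=\varphi\circ m_1$, where $\varphi$ is commutator Lipschitz with constant $C$ on the range of $m_1$.*

*If (ii) fails for every $C$, there is a norm continuous $b:\mathbb R^n\to B(\ell_2)$ such that $[T_1,M_b]$ is bounded and $[T_2,M_b]$ is not.*

**Corollary 1.5.** *Let $T_1,T_2$ be two different Riesz transforms on $\mathbb R^n$, $n\ge2$. Alternatively, let them be the Hilbert transform and $|D|^{is}$, $s\in\mathbb R\setminus\{0\}$, in either order. Then there is a norm continuous $b$ such that $[T_1,M_b]$ is bounded and $[T_2,M_b]$ is not. There is also a norm continuous operator weight $W$ such that $T_1$ is bounded on $L_2(W)$ and $T_2$ is not.*

The boundedness results concern $L_2$ only, and the criteria in Theorems 1.1 and 1.2 are nonlinear. Theorem 1.4 compares the symbol classes of two operators. It does not give an intrinsic description of the class of a single operator.

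Let us outline the methods and the contents. Section 2 collects the preliminaries. In Sections 3 and 4 we optimize a quadratic form over all continuations of a martingale beyond time $k$. The optimal value is a right $\mathcal M_k$-module form, so it is given by an element of $\mathcal M_k$. These elements satisfy a Riccati recursion.

This procedure is the shorting of operators [AT], and the recursion is a noncommutative relative of Bismut's equation in stochastic control [Bi]. The map $c\mapsto c-s(c)^2$ is analogous to the Miura map for Schrödinger operators [KPST]. The sufficiency in Theorem 1.1 is the Bellman function argument known from [NPTV, CT]; the new point is that it accounts for all bounded paraproducts. The reduction of singular integrals to paraproducts follows Figiel [F].

In Section 5 we cut the Bratteli diagram of the filtration into chains, on each of which $\pi_b$ is dominated by a Hardy operator. The grouping by powers of $2$ is modelled on the theory of such operators [EEH]. Section 6 encodes matrices as symbols by conjugating with characters, an idea found in [NPTV, M, WZ], and adds a tensor argument.

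We write $A\lesssim_\varepsilon B$ if $A\le C_\varepsilon B$, and $A\approx_\varepsilon B$ if the reverse holds as well. Inner products are antilinear in the first variable. The quadratic form of an operator $S$ is denoted by $S[\xi]=\langle\xi,S\xi\rangle$.

## 2. Preliminaries

### 2.1. Noncommutative martingales and symbols

We refer to [PX] for noncommutative $L_p$-spaces. Tensor products of algebras are von Neumann tensor products. A filtration is an increasing sequence of unital von Neumann subalgebras with $w^*$-dense union, on each of which $\tau$ is semifinite. A filtration indexed by $k\ge1$ is included by repeating its first term.

The algebra $\mathcal M$ acts on $L_2(\mathcal M)$ by left multiplication. Let $e_k$ be the orthogonal projection onto $L_2(\mathcal M_k)$, so that $e_kxe_k=\mathcal E_k(x)e_k$ for $x\in\mathcal M$. We write $f_k=e_kf$ and $d_kf=f_k-f_{k-1}$.

A *symbol* is a sequence $d_kb\in L_2(\mathcal M_k)+\mathcal M_k$ with $\mathcal E_{k-1}d_kb=0$, such that each $\beta_k(b)$ is a bounded operator. The last requirement is necessary for the boundedness of $\pi_b$, because
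$$\|d_{k+1}b\cdot\xi\|_2^2=\beta_k(b)[\xi],\qquad\xi\in L_2(\mathcal M_k).$$
The truncations $\pi_b^{l,N}f=\sum_{l<k\le N}d_kb\cdot f_{k-1}$ are then bounded. By orthogonality of martingale differences,
$$\|\pi_bf\|_2^2=\sum_k\beta_k(b)[f_k],\qquad\text{that is,}\qquad\pi_b^*\pi_b=\sum_k\beta_k(b)e_k.\tag{2.1}$$
All norms of $\pi_b$ are understood through this positive sum.

### 2.2. Three lemmas

**Lemma 2.1.** *Let $S\in B(L_2(\mathcal M))$ commute with right multiplication by $\mathcal M_l$. Then there is a unique $x\in\mathcal M_l$ with $e_lS\xi=x\xi$ for all $\xi\in L_2(\mathcal M_l)$.*

This is the commutation theorem for $\mathcal M_l$ acting on $L_2(\mathcal M_l)$. It applies to any operator built from left multiplications and the projections $e_k$ with $k\ge l$.

**Lemma 2.2.** *Let $S$ be positive and invertible on a Hilbert space $H$, let $e$ be a projection, and let $\xi\in eH$. Then*
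$$\min\{S[f]:ef=\xi\}=(eS^{-1}e)^{-1}[\xi],$$
*where the outer inverse is taken on $eH$.*

*Proof.* The vector $f^0=S^{-1}(eS^{-1}e)^{-1}\xi$ satisfies $ef^0=\xi$ and $Sf^0\in eH$. Hence $S[f^0+g]=S[f^0]+S[g]$ whenever $eg=0$, and $S[f^0]$ is the asserted value. ∎

In particular, for positive invertible $V\in\mathcal M_{k+1}$ and $\xi\in L_2(\mathcal M_k)$,
$$\min\{V^{-1}[\eta]:\eta\in L_2(\mathcal M_{k+1}),\ e_k\eta=\xi\}=(\mathcal E_kV)^{-1}[\xi].\tag{2.2}$$

**Lemma 2.3.** *Let $1<p<\infty$, and let $q_1,\dots,q_r$ be a monotone sequence of projections in a semifinite algebra. Then*
$$\Big\|\Big(\sum_i|x_iq_i|^2\Big)^{1/2}\Big\|_p\lesssim_p\Big\|\Big(\sum_i|x_i|^2\Big)^{1/2}\Big\|_p.$$

*Proof.* We may assume that the sequence increases, and put $q_0=0$. The column $(x_iq_i)_i$ is the triangular part of the column $(x_i)_i$, with respect to the rows $i$ and the projections $q_j-q_{j-1}$. Triangular projections are bounded on noncommutative $L_p$ for $1<p<\infty$, with a constant depending only on $p$; see [GK], [PX] or [WZ, Section 6]. ∎

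### 2.3. Operator-valued singular integrals

A *standard kernel* is a function $K$ from $\{(x,y)\in\mathbb R^n\times\mathbb R^n:x\ne y\}$ to $\mathcal N$ such that, for some $0<\alpha\le1$,
$$\|K(x,y)\|\le\frac{C_K}{|x-y|^n},\qquad\|K(x,y)-K(x',y)\|+\|K(y,x)-K(y,x')\|\le\frac{C_K|x-x'|^\alpha}{|x-y|^{n+\alpha}}.$$
The second estimate is required when $|x-y|>2|x-x'|$.

Let $\mathcal D_k$ be the dyadic cubes of side $2^{-k}$, and let $\mathcal S$ be the span of the indicators of all dyadic cubes. A *singular integral* with kernel $K$ is a sesquilinear map $(g,f)\mapsto\langle g,Tf\rangle\in\mathcal N$ on $\mathcal S\times\mathcal S$ such that
$$\langle1_R,T1_Q\rangle=\int_R\int_QK(x,y)\,dy\,dx$$
for disjoint dyadic cubes $Q,R$. This integral converges absolutely. With $\mathcal N$ acting by left multiplication, $T$ defines a scalar form on $\mathcal S\otimes L_2(\mathcal N)$, and we call $T$ bounded if this form is bounded. The adjoint is given by $\langle g,T^*f\rangle=\langle f,Tg\rangle^*$. The *weak boundedness property* means that
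$$w(T)=\sup_Q|Q|^{-1}\|\langle1_Q,T1_Q\rangle\|<\infty.$$

Assume this, and put $C_T=C_K+w(T)$. For $R\in\mathcal D_k$ and $\mu\in\mathbb Z^n$ let $R_\mu=R+2^{-k}\mu$. Let $h_R$ denote any of the $2^n-1$ normalized Haar functions of $R$. If $\psi$ is a Haar function of $R_\mu$ or equals $|R|^{-1/2}1_{R_\mu}$, then
$$\|\langle h_R,T\psi\rangle\|+\|\langle h_R,T^*\psi\rangle\|\lesssim_nC_T(1+|\mu|)^{-n-\alpha}.\tag{2.3}$$
For $|\mu|\le4\sqrt n$, split both cubes into their children. Use $w(T)$ for equal children and the size estimate for disjoint ones. For larger $\mu$, use $\int h_R=0$ and the Hölder estimate.

We define $T(1)$ by its Haar coefficients
$$\langle h_R,T(1)\rangle=\sum_\mu\langle h_R,T1_{R_\mu}\rangle,$$
and $T^*(1)$ in the same way. By (2.3), both are symbols for the dyadic filtration, with uniformly bounded differences.

## 3. Proof of Theorem 1.1

For positive invertible $V$ and $U$, the mean $G=V\#U$ satisfies $GV^{-1}G=U$. Taking inverses gives $GU^{-1}G=V$. Therefore
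$$G(U^{-1}-V^{-1})G=V-U.\tag{3.1}$$

### 3.1. The sufficiency of Theorem 1.1

Let $c\in bmo_c$ and $b=\Phi(c)$. With $V_k$ as in (1.1), we have $\beta_k(c)=V_k-\mathcal E_kV_{k+1}$. By (3.1),
$$\beta_k(b)=G_k^{-1}\beta_k(c)G_k^{-1}=(\mathcal E_kV_{k+1})^{-1}-V_k^{-1}.\tag{3.2}$$
By (2.2), it follows that
$$\beta_k(b)[f_k]\le V_{k+1}^{-1}[f_{k+1}]-V_k^{-1}[f_k].$$
Summing over $l\le k<N$ and using $V_N\ge1$, we obtain
$$\|\pi_b^{l,N}f\|_2^2\le V_N^{-1}[f_N]\le\|f\|_2^2.$$
Thus $\|\pi_b\|\le1$.

### 3.2. The necessity of Theorem 1.1

Suppose that $r=\|\pi_b\|^2<1$. Put $H_l=\sum_{k\ge l}\beta_k(b)e_k$. By (2.1), $0\le H_l\le r$, and $H_l[\xi]\to0$ as $l\to\infty$ for every $\xi$.

The operator $H_l$ commutes with right multiplication by $\mathcal M_l$. So Lemma 2.1 provides $V_l\in\mathcal M_l$ with
$$V_le_l=e_l(1-H_l)^{-1}e_l,\qquad1\le V_l\le(1-r)^{-1}.$$
By Lemma 2.2, for $\xi\in L_2(\mathcal M_l)$,
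$$V_l^{-1}[\xi]=\min\{(1-H_l)[f]:f_l=\xi\}.$$
Now $(1-H_l)[f]=(1-H_{l+1})[f]-\beta_l(b)[f_l]$. We minimize first with $f_{l+1}=\eta$ fixed, and then over $\eta$ by means of (2.2). This gives the recursion
$$V_l^{-1}=(\mathcal E_lV_{l+1})^{-1}-\beta_l(b).\tag{3.3}$$

Set $G_k=V_k\#\mathcal E_kV_{k+1}$, and define a symbol $c$ by $d_{k+1}c=d_{k+1}b\cdot G_k$. By (3.3) and (3.1), $\beta_k(c)=V_k-\mathcal E_kV_{k+1}$. Hence
$$\sum_{j\le k<l}\mathcal E_j\beta_k(c)=V_j-\mathcal E_jV_l.$$
For $\xi\in L_2(\mathcal M_j)$ and $l\ge j$,
$$0\le(\mathcal E_jV_l)[\xi]-\|\xi\|_2^2=\big(H_l(1-H_l)^{-1}\big)[\xi]\le(1-r)^{-1}H_l[\xi]\longrightarrow0.$$
Therefore $V_j=1+P_j(c)$. Thus $\|c\|_{bmo_c}^2\le r/(1-r)$ and $b=\Phi(c)$.

Both inclusions are proved, and the remaining assertions follow by scaling. ∎

## 4. Proof of Theorem 1.2

### 4.1. Hermitian parts of paraproducts

In this subsection the filtration is arbitrary. For a symbol $B$, put $A^{l,N}=\pi_B^{l,N}+(\pi_B^{l,N})^*$. Thus
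$$A^{l,N}[f]=2\operatorname{Re}\sum_{l<k\le N}\langle d_kf,d_kB\cdot f_{k-1}\rangle.$$
We study the equation
$$X_{k-1}=\mathcal E_{k-1}X_k+\mathcal E_{k-1}|d_kB+d_kX_k|^2,\qquad0\le X_k\in\mathcal M_k.\tag{4.1}$$
If $B=c-s(c)^2$ with $c\in bmo_c$, then $X_k=P_k(c)$ is a solution.

Let $X_k\in\mathcal M_k$ be any selfadjoint element, and put $d_kc=d_kB+d_kX_k$. Let $\xi\in L_2(\mathcal M_{k-1})$, and let $\eta$ be in the range of $e_k-e_{k-1}$. Since $\langle\eta,X_k\xi\rangle=\langle\eta,d_kX_k\cdot\xi\rangle$, completing the square gives
$$\begin{aligned}&2\operatorname{Re}\langle\eta,d_kB\cdot\xi\rangle+X_k[\xi+\eta]-X_k[\eta]-\|\eta\|_2^2\\&\qquad=\big(\mathcal E_{k-1}X_k+\mathcal E_{k-1}|d_kc|^2\big)[\xi]-\|\eta-d_kc\cdot\xi\|_2^2.\end{aligned}\tag{4.2}$$

**Lemma 4.1.** *If (4.1) holds for $l<k\le N$ and $X_k\le L$ for $l\le k\le N$, then $A^{l,N}\le1+L$.*

*Proof.* Apply (4.2) with $\xi=f_{k-1}$ and $\eta=d_kf$. We get
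$$2\operatorname{Re}\langle d_kf,d_kB\cdot f_{k-1}\rangle\le X_{k-1}[f_{k-1}]-X_k[f_k]+(1+L)\|d_kf\|_2^2.$$
Summation yields $A^{l,N}[f]\le L\|f_l\|_2^2+(1+L)\|f_N-f_l\|_2^2\le(1+L)\|f\|_2^2$. ∎

**Proposition 4.2.** *Suppose that $\|A^{l,N}\|\le1/3$ for all $l<N$. Then $B=c-s(c)^2$ for some $c$ with $\|c\|_{bmo_c}^2\le1/6$. If $d_kB=0$ for $k>N$, then $P_N(c)=0$.*

*Proof.* For $N'\ge N$ we have $e_NA^{l,N'}e_N=A^{l,N}$. So $A^{l,N}$ converges weakly, as $N\to\infty$, to a selfadjoint operator $A_l$. It commutes with right multiplication by $\mathcal M_l$, and
$$\|A_l\|\le\tfrac13,\qquad e_lA_le_l=0,\qquad A_j=A^{j,l}+A_l\quad(j<l).$$

Let $\mathcal Y$ be the set of sequences $Y=(Y_k)$ with $Y_k\in\mathcal M_k$ and $0\le Y_k\le1$. It is complete for the supremum norm. For $Y\in\mathcal Y$, consider the following operator on $\mathcal K_l=(1-e_l)L_2(\mathcal M)$:
$$\Gamma_l(Y)=1+\sum_{k>l}(e_k-e_{k-1})Y_k(e_k-e_{k-1})-(1-e_l)A_l(1-e_l).$$
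It satisfies $\Gamma_l(Y)\ge2/3$. Since $A_l$ maps $L_2(\mathcal M_l)$ into $\mathcal K_l$, Lemma 2.1 defines $\Psi(Y)_l\in\mathcal M_l$ by
$$\Psi(Y)_l\,e_l=e_lA_l\,\Gamma_l(Y)^{-1}A_le_l.$$
We have $0\le\Psi(Y)_l\le\frac19\cdot\frac32=\frac16$. The resolvent identity gives
$$\|\Psi(Y)-\Psi(Y')\|\le\tfrac19\cdot\tfrac94\,\|Y-Y'\|=\tfrac14\|Y-Y'\|.$$
Hence $\Psi$ has a fixed point $X\in\mathcal Y$.

For $\xi\in L_2(\mathcal M_l)$,
$$\begin{aligned}X_l[\xi]&=\max_{g\in\mathcal K_l}\big\{2\operatorname{Re}\langle g,A_l\xi\rangle-\Gamma_l(X)[g]\big\}\\&=\max_{g\in\mathcal K_l}\Big\{A_l[\xi+g]-\|g\|_2^2-\sum_{k>l}X_k[d_kg]\Big\}.\end{aligned}\tag{4.3}$$
Write $g=\eta+g'$, where $\eta=d_{l+1}g$ and $g'\in\mathcal K_{l+1}$. Then
$$A_l[\xi+g]=2\operatorname{Re}\langle\eta,d_{l+1}B\cdot\xi\rangle+A_{l+1}[\xi+\eta+g'].$$
Maximizing over $g'$ by (4.3) at level $l+1$, we obtain
$$X_l[\xi]=\max_\eta\big\{2\operatorname{Re}\langle\eta,d_{l+1}B\cdot\xi\rangle+X_{l+1}[\xi+\eta]-X_{l+1}[\eta]-\|\eta\|_2^2\big\}.$$
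By (4.2), this says that $X$ solves (4.1).

Put $d_kc=d_kB+d_kX_k$. Iterating (4.1) gives
$$X_j=\sum_{j\le k<l}\mathcal E_j\beta_k(c)+\mathcal E_jX_l.$$
Let $\xi\in L_2(\mathcal M_j)$ and $l>j$. The range of $A^{j,l}$ lies in $L_2(\mathcal M_l)$, so $A_l\xi=(1-e_l)A_j\xi$. Consequently
$$0\le(\mathcal E_jX_l)[\xi]\le\tfrac32\|(1-e_l)A_j\xi\|_2^2\longrightarrow0.$$
Thus $X_j=P_j(c)$ for every $j$. This proves that $B=c-s(c)^2$ and $\|c\|_{bmo_c}^2\le1/6$.

Finally, if $d_kB=0$ for $k>N$, then $A_N=0$ and so $X_N=0$. ∎

### 4.2. Reduction to paraproducts

We return to $\mathbb R^n$. For $f,g\in\mathcal S\otimes L_2(\mathcal N)$, set
$$\Lambda(g,f)=\sum_k\langle d_kg,d_kT(1)\cdot f_{k-1}\rangle+\sum_k\langle d_kT^*(1)\cdot g_{k-1},d_kf\rangle.$$
The sums converge, because their terms vanish for large $k$ and $\|f_k\|_2,\|g_k\|_2$ decay geometrically as $k\to-\infty$. The next lemma is the Hilbert space case of Figiel's decomposition [F]. We include its proof.

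**Lemma 4.3.** *If $w(T)<\infty$, then*
$$|\langle g,Tf\rangle-\Lambda(g,f)|\lesssim_{n,\alpha}C_T\|f\|_2\|g\|_2.$$

*Proof.* For very negative $k$, the functions $f_k$ and $g_k$ are supported on at most $2^n$ cubes of $\mathcal D_k$, where they are $O(2^{kn})$. Also $\|\langle1_R,T1_Q\rangle\|\lesssim C_T2^{-kn}$ for $Q,R\in\mathcal D_k$. So $\langle g_k,Tf_k\rangle\to0$ as $k\to-\infty$, and telescoping gives
$$\langle g,Tf\rangle=\sum_k\Big(\langle d_{k+1}g,Td_{k+1}f\rangle+\langle d_{k+1}g,Tf_k\rangle+\langle g_k,Td_{k+1}f\rangle\Big).$$
By (2.3) and the Cauchy–Schwarz inequality, the first terms add up to $O(C_T\|f\|_2\|g\|_2)$.

Let $f_Q$ be the mean of $f$ on $Q$. By the definition of $T(1)$, for $R\in\mathcal D_k$,
$$\langle h_R,Tf_k\rangle=\langle h_R,T(1)\rangle f_R+\sum_\mu\langle h_R,T1_{R_\mu}\rangle(f_{R_\mu}-f_R).$$
The first summand produces the first sum in $\Lambda$. By (2.3), the rest contributes at most a constant times
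$$C_T\|g\|_2\sum_\mu(1+|\mu|)^{-n-\alpha}\Big(\sum_k\|f_k(\cdot+2^{-k}\mu)-f_k\|_2^2\Big)^{1/2}.$$

Since $d_jf$ is constant on the cubes of $\mathcal D_j$,
$$\|d_jf(\cdot+y)-d_jf\|_2\lesssim_n\min(1,2^j|y|)^{1/2}\|d_jf\|_2.$$
As $f_k=\sum_{j\le k}d_jf$, Young's inequality for sequences bounds the square root above by a constant times $\log(2+|\mu|)\|f\|_2$. The series in $\mu$ therefore converges. The third terms are handled in the same way with $T^*$. ∎

### 4.3. Proof of Theorem 1.2

A bounded $T$ satisfies $w(T)\le\|T\|$, so we may assume that $w(T)<\infty$. By Lemma 4.3, $T$ is bounded if and only if $\Lambda$ is bounded.

Let $S^{l,N}=\pi_{T(1)}^{l,N}+(\pi_{T^*(1)}^{l,N})^*$. Then $\langle g,S^{l,N}f\rangle=\Lambda(g_N,f_N)-\Lambda(g_l,f_l)$, whence
$$\|\Lambda\|\le\sup_{l<N}\|S^{l,N}\|\le2\|\Lambda\|.\tag{4.4}$$
For the symbol $B=\lambda^{-1}B_T$, the operator $A^{l,N}$ acts on each column by
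$$\lambda^{-1}\begin{pmatrix}0&(S^{l,N})^*\\ S^{l,N}&0\end{pmatrix}.$$
Conjugation by $\operatorname{diag}(1,-1)$ changes its sign. Hence the top of its spectrum equals its norm, which is $\lambda^{-1}\|S^{l,N}\|$.

Assume (ii) or (iii). Lemma 4.1 gives $\|S^{l,N}\|\le\lambda(1+L)$. Here $L=\|c\|_{bmo_c}^2$ in the first case, and $L$ is the uniform bound in the second. So (i) holds.

Conversely, assume (i) and take any $\lambda>6\|\Lambda\|$. By (4.4), Proposition 4.2 applies to $B$ and gives (ii) with $\|c\|_{bmo_c}^2\le1/6$. It also applies to the symbol obtained from $B$ by deleting the differences with $k>N$. This yields a solution of (4.1) for $k\le N$ which is bounded by $1/6$ and vanishes at $k=N$. That solution is the sequence in (iii).

The norm equivalence follows from these estimates and Lemma 4.3. ∎

## 5. Proof of Theorem 1.3

Let $\mathcal V$ be the disjoint union of the sets $\mathcal V_k$. For $v\in\mathcal V$, let $\mathcal B_v$ be the corresponding block and let $\iota_v=n_v/t_v$. Put
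$$\mathcal V^m=\{v\in\mathcal V:2^m\le\iota_v<2^{m+1}\}.$$
Let $e_v$ be the orthogonal projection of $L_2(\mathcal B)$ onto $\mathcal B_v$. With $\beta_v=z_v\beta_k(b)$ for $v\in\mathcal V_k$, formula (2.1) reads $\pi_b^*\pi_b=\sum_v\beta_ve_v$.

We write $\operatorname{Tr}$ for the trace of $B(L_2(\mathcal B))\otimes\mathcal N$. We write $\operatorname{tr}$ for the trace of $\mathbb M_d\otimes\mathcal N$ built from the usual matrix trace. A computation in the basis of normalized matrix units of $\mathcal B_v$ gives
$$\operatorname{Tr}(xe_v)=\iota_v\tau(xz_v),\qquad x\in\mathcal M\cap L_1(\mathcal M).\tag{5.1}$$

### 5.1. Decomposition into chains

Let $u\in\mathcal V_j$ and $v\in\mathcal V_k$ with $j\le k$. Let $a_{uv}$ be the multiplicity of the homomorphism $x\mapsto xz_v$ from $\mathcal B_u$ to $\mathcal B_v$. Write $u\preceq v$ if $a_{uv}>0$, that is, if $z_uz_v\ne0$. Then
$$n_v=\sum_{u\in\mathcal V_j}a_{uv}n_u,\qquad t_u=\sum_{v\in\mathcal V_k}a_{uv}t_v.\tag{5.2}$$
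Moreover, $a_{uw}=\sum_va_{uv}a_{vw}$, where $v$ runs over any intermediate level. So $\preceq$ is a partial order, along which $n_v$ and $\iota_v$ increase and $t_v$ decreases.

**Lemma 5.1.** *Each $\mathcal V^m$ is a disjoint union of totally ordered sets, called chains, such that $z_uz_v=0$ when $u$ and $v$ lie in different chains of $\mathcal V^m$. For each chain $\gamma$, the numbers $n_\gamma=\max_{v\in\gamma}n_v$ and $t_\gamma=\sup_{v\in\gamma}t_v$ satisfy $n_\gamma\le2n_v$ and $t_\gamma\le2t_v$ for all $v\in\gamma$.*

*The blocks $\mathcal B_v$, $v\in\gamma$, can be identified with increasing corners $p_v\mathbb M_{n_\gamma}p_v$. Under this identification, the maps $x\mapsto x\otimes1_{(0,t_v)}$ on $\mathcal B_v$ extend to a trace preserving $*$-homomorphism*
$$J_\gamma:\operatorname{span}_{v\in\gamma}\mathcal B_v\longrightarrow\mathbb M_{n_\gamma}\otimes L_\infty(0,t_\gamma).$$

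*Proof.* If $u\preceq v$ both lie in $\mathcal V^m$, then $\iota_v<2\iota_u$. So $n_v<2n_u$ and $t_v>t_u/2$. By (5.2), $a_{uv}=1$. Also by (5.2), an element of $\mathcal V^m$ is comparable with at most one element of $\mathcal V^m$ at each level.

Between two comparable elements of $\mathcal V^m$ there is an intermediate vertex at every intermediate level, and it belongs to $\mathcal V^m$. By the uniqueness just noted, two elements of $\mathcal V^m$ with a common predecessor or a common successor in $\mathcal V^m$ are comparable. Thus comparability is an equivalence relation on $\mathcal V^m$. Its classes are the chains, and the bounds for $n_\gamma$ and $t_\gamma$ follow.

For $u\preceq v$ in a chain, $x\mapsto xz_v$ has multiplicity one, so it embeds $\mathcal B_u$ as a corner of $\mathcal B_v$. These embeddings are compatible. Indeed, if $u\preceq v\preceq w$, then $v$ is the only vertex of its level between $u$ and $w$, so $xz_vz_w=xz_w$.

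For $x\in\mathcal B_u$ and $y\in\mathcal B_v$, the product $xy$ is now the matrix product. It lies in $\mathcal B_v$ and has trace $t_v\operatorname{tr}(xy)$. Hence $J_\gamma$ preserves inner products, so it is well defined, and it preserves products and traces. ∎

Suppose that finitely many positive elements $\sigma_v\in\mathcal B_v\otimes\mathcal N$ are given. The image of $\sum_{v\in\gamma}\sigma_v$ under $J_\gamma$ is the function $s\mapsto\sum_{t_v>s}\sigma_v$. It is dominated by the full matrix sum, and equals it for $s<t_\gamma/2$. Since $2^mt_\gamma\approx n_\gamma$, for every $q>0$ we get
$$2^m\tau\Big[\Big(\sum_{v\in\mathcal V^m}\sigma_v\Big)^q\Big]\approx\sum_{\gamma\subset\mathcal V^m}n_\gamma\operatorname{tr}\Big[\Big(\sum_{v\in\gamma}\sigma_v\Big)^q\Big].\tag{5.3}$$
On the left the sum is taken in $\mathcal M$, and on the right in $\mathbb M_{n_\gamma}\otimes\mathcal N$.

### 5.2. The sufficiency of Theorem 1.3

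Consider finitely supported families $y=(y_v)$, where $y_v\in\mathbb M_{n_\gamma}\otimes(\mathcal N\cap L_1(\mathcal N))$ for $v\in\gamma$. Put
$$N_p(y)^p=\sum_\gamma n_\gamma\operatorname{tr}\Big[\Big(\sum_{v\in\gamma}|y_v|^2\Big)^{p/2}\Big].$$
These are the norms of column subspaces of noncommutative $L_p$-spaces. So they form a complex interpolation scale, and $N_{p'}$ is dual to $N_p$.

Let $\tilde y_v=p_vy_vp_v\in\mathcal B_v\otimes\mathcal N$. By Lemma 2.3, $N_p(\tilde y)\lesssim_pN_p(y)$ for $1<p<\infty$. Let $\Pi_y$ be the column operator $(\tilde y_ve_v)_{v\in\mathcal V}$, so that $|\Pi_y|^2=\sum_v|\tilde y_v|^2e_v$.

**Proposition 5.2.** *For $1<p<\infty$, $\|\Pi_y\|_p\lesssim_pN_p(y)$.*

*Proof.* Write $y^m$ for the restriction of $y$ to $\mathcal V^m$.

*Step 1: a single $m$.* Projections $e_v$ from different chains of $\mathcal V^m$ are orthogonal, so it suffices to treat one chain $\gamma$. Through $J_\gamma$, we realize $\Pi_y$ on $\mathbb C^{n_\gamma}\otimes\mathbb C^{n_\gamma}\otimes L_2(0,t_\gamma)$. There
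$$|\tilde y_v|^2e_v=|\tilde y_v|^2\otimes p_v^\top\otimes\omega_v,$$
where $\omega_v$ is the rank one projection onto $1_{(0,t_v)}$.

Let $\omega$ be the projection onto the constants, and let $q_v$ be multiplication by $1_{(0,t_v)}$. Then $\omega_v=(t_\gamma/t_v)q_v\omega q_v\le2q_v\omega q_v$. Replacing $p_v^\top$ by the identity and applying Lemma 2.3, we find
$$\|\Pi_y\|_p^p\le2^{p/2}n_\gamma\Big\|\Big(\sum_v|(\tilde y_v\otimes\omega)q_v|^2\Big)^{1/2}\Big\|_p^p\lesssim_pn_\gamma\operatorname{tr}\Big[\Big(\sum_v|\tilde y_v|^2\Big)^{p/2}\Big].$$
Thus $\|\Pi_{y^m}\|_p\lesssim_pN_p(y^m)$.

For $p\le2$ this proves the proposition, because the $p/2$-triangle inequality gives $\|\Pi_y\|_p^p\le\sum_m\|\Pi_{y^m}\|_p^p$.

*Step 2: two different values of $m$.* Let $y$ be supported in $\mathcal V^m$ and $x$ in $\mathcal V^{m'}$, with $m'<m$. Take $v\in\mathcal V^m$ and $u\in\mathcal V^{m'}$. If $z_uz_v\ne0$, then $u\preceq v$ because $\iota_u<\iota_v$. Whether or not $z_uz_v$ vanishes, we therefore have
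$$|\tilde y_v|^2e_v|\tilde x_u|^2e_u=|\tilde y_v|^2|\tilde x_u|^2e_u.$$
By (5.1), the Cauchy–Schwarz inequality and (5.3),
$$\begin{aligned}\|\Pi_y\Pi_x^*\|_2^2&=\sum_{u,v}\iota_u\tau\big(|\tilde y_v|^2|\tilde x_u|^2\big)\le2^{m'+1}\Big\|\sum_v|\tilde y_v|^2\Big\|_2\Big\|\sum_u|\tilde x_u|^2\Big\|_2\\&\lesssim2^{(m'-m)/2}N_4(y)^2N_4(x)^2.\end{aligned}$$
By Step 1 and Hölder's inequality, we also have $\|\Pi_y\Pi_x^*\|_q\lesssim_qN_{2q}(y)N_{2q}(x)$ for $1\le q<\infty$. Bilinear interpolation in $(y,x^*)$ now gives, for each $1<q<\infty$, a number $\delta>0$ such that
$$\|\Pi_y\Pi_x^*\|_q\lesssim_q2^{-\delta|m-m'|}N_{2q}(y)N_{2q}(x).$$
By taking adjoints and by Step 1, this holds for all $m$ and $m'$.

*Step 3: summation for $p>2$.* Let $q=p/2$. The operator $\Pi_y\Pi_y^*$ is the block matrix with entries $\Pi_{y^m}\Pi_{y^{m'}}^*$. Splitting it into diagonals and using the Cauchy–Schwarz inequality, we obtain
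$$\|\Pi_y\|_p^2\le\sum_{s\in\mathbb Z}\Big(\sum_m\|\Pi_{y^m}\Pi_{y^{m+s}}^*\|_q^q\Big)^{1/q}\lesssim_p\sum_{s\in\mathbb Z}2^{-\delta|s|}N_p(y)^2.$$
This completes the proof. ∎

Both sides in Theorem 1.3 are monotone functions of $(\beta_v)$ and are continuous under increasing limits. We may therefore assume that only finitely many $\beta_v$ are nonzero. We may also assume that their supports have finite trace, by passing to $\beta_v^{1/2}e\beta_v^{1/2}$ with finite trace projections $e\uparrow1$ in $\mathcal N$.

Take $y_v=\beta_v^{1/2}$. Then $\|\Pi_y\|_p=\|\pi_b\|_p$, and $N_p(y)\approx_p\|b\|_{\mathbf B_p}$ by (5.3). So Proposition 5.2 gives $\|\pi_b\|_p\lesssim_p\|b\|_{\mathbf B_p}$.

### 5.3. The necessity of Theorem 1.3

Keep $y_v=\beta_v^{1/2}$. Given a family $x$, put $x'_v=(n_\gamma/n_v)x_v$ for $v\in\gamma$. Then $N_{p'}(x')\le2N_{p'}(x)$. By (5.1) and Proposition 5.2,
$$\Big|\sum_\gamma n_\gamma\sum_{v\in\gamma}\operatorname{tr}(x_v^*y_v)\Big|=|\operatorname{Tr}(\Pi_{x'}^*\Pi_y)|\lesssim_pN_{p'}(x)\|\pi_b\|_p.$$
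By duality, $\|b\|_{\mathbf B_p}\lesssim_p\|\pi_b\|_p$.

It remains to consider $p=1$. Let $I_k=(0,1-\frac{k}{3N})$ for $0\le k\le N$, and let $\mathcal B_k$ be generated by the indicators of $I_0,\dots,I_k$. For $k<N$, choose the difference $d_{k+1}b$ so that $\beta_k(b)=N^{-1}1_{I_k}$. Only $m=0$ contributes, so $\|b\|_{\mathbf B_1}\le1$.

On the other hand, $\pi_b$ has the same singular values as the map $f\mapsto\big((N|I_k|)^{-1/2}\int_{I_k}f\big)_k$. On the normalized indicators of the intervals $I_j\setminus I_{j+1}$, its matrix is $N^{-1}(1_{j\ge k})_{k,j}$, up to row factors comparable to $1$. Hence $\|\pi_b\|_1\gtrsim\log N$. ∎

## 6. Proof of Theorem 1.4

### 6.1. The sufficiency of Theorem 1.4

Assume (ii). The range $F$ of $m_1$ is compact and $\varphi$ is Lipschitz on it. Let $S$ be a normal operator with finite spectrum contained in $F$, and let $X$ be any bounded operator. Every finite dimensional subspace lies in a finite dimensional reducing subspace of $S$. Compressing to such subspaces gives $\|[\varphi(S),X]\|\le C\|[S,X]\|$.

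Approximating $m_1$ uniformly by simple functions with values in $F$ extends this inequality to $S=T_1$. Taking $X=M_b$ proves (i).

### 6.2. The necessity of Theorem 1.4

Fix $a\in\mathbb M_d$ and $\theta_1,\dots,\theta_d\in\mathbb R^n\setminus\{0\}$. For $L\in\mathbb N$ put
$$\xi_j=\rho^{Lj}\theta_j,\qquad U(x)=\operatorname{diag}(e^{i\xi_j\cdot x}),\qquad b_L(x)=U(x)\,a\,U(x)^*.$$
Let $p_l$ be the projection onto the first $l$ coordinates, with $p_l=0$ for $l\le0$ and $p_l=1$ for $l\ge d$. Put $\kappa(a)=\max_l\|[p_l,a]\|$.

**Lemma 6.1.** *Let $m$ be $m_1$ or $m_2$, let $T$ be its multiplier, and let $\Delta_m=\operatorname{diag}(m(\theta_j))$. Then, as $L\to\infty$,*
$$\|[\Delta_m,a]\|\le\|[T,M_{b_L}]\|\le\|[\Delta_m,a]\|+4\|m\|_\infty\kappa(a)+o(1).$$

*Proof.* The operator $U^*[T,M_{b_L}]U$ is the Fourier multiplier with matrix symbol $[\Delta(\zeta),a]$, where $\Delta(\zeta)=\operatorname{diag}(m(\zeta+\xi_j))$. This symbol is continuous at $\zeta=0$, and $\Delta(0)=\Delta_m$. The lower bound follows.

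For $\zeta\notin\{0,-\xi_1,\dots,-\xi_d\}$, choose $l\in\mathbb Z$ with $\rho^{L(l-1/2)}\le|\zeta|<\rho^{L(l+1/2)}$. The ratio $|\xi_j|/|\zeta|$ is $O(\rho^{-L/2})$ for $j<l$, and its inverse is $O(\rho^{-L/2})$ for $j>l$. By dilation invariance and uniform continuity on compact annuli, we have uniformly in $\zeta$
$$\Delta(\zeta)=m(\zeta)p_{l-1}+z(p_l-p_{l-1})+\Delta_m(1-p_l)+o(1),$$
for some number $z$ with $|z|\le\|m\|_\infty$. Since
$$[\Delta_m(1-p_l),a]=[\Delta_m,a](1-p_l)-\Delta_m[p_l,a],$$
the upper bound follows. ∎

Assume now that the inequality in (i) holds for all matrix-valued trigonometric polynomials. Lemma 6.1 gives
$$\|[\Delta_{m_2},a]\|\le C\|[\Delta_{m_1},a]\|+4C\|m_1\|_\infty\kappa(a).\tag{6.1}$$

We remove the last term by a tensor argument. Let $h\in\mathbb M_R$ have zero diagonal and entries $h_{rs}=1/|r-s|$ for $r\ne s$. Testing on a constant vector shows that $\|h\|\to\infty$ as $R\to\infty$. Apply (6.1) to $h\otimes a$, with the pairs $(r,j)$ ordered lexicographically and with $\theta_{(r,j)}=\theta_j$.

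The initial projections are now $q_{r-1}\otimes1+(q_r-q_{r-1})\otimes p_j$, where $q_r$ are the initial projections of $\mathbb C^R$. Hilbert's inequality gives $\|[q_r,h]\|\le\pi$. Each row and column of $h$ has $\ell_2$-norm less than $2$. Hence $\kappa(h\otimes a)\le8\|a\|$, and
$$\|h\|\,\|[\Delta_{m_2},a]\|\le C\|h\|\,\|[\Delta_{m_1},a]\|+32C\|m_1\|_\infty\|a\|.$$
Dividing by $\|h\|$ and letting $R\to\infty$, we obtain
$$\|[\Delta_{m_2},a]\|\le C\|[\Delta_{m_1},a]\|.$$

For $d=2$ and $a$ an off-diagonal matrix unit, this reads $|m_2(\theta_1)-m_2(\theta_2)|\le C|m_1(\theta_1)-m_1(\theta_2)|$. So $m_2=\varphi\circ m_1$ for some function $\varphi$. For general $d$ it says that $\varphi$ is commutator Lipschitz with constant $C$. This proves (ii).

Finally, suppose that (ii) fails for every $C$. By what we have just shown, for each $\nu\ge1$ there is a matrix-valued trigonometric polynomial $b_\nu$ with
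$$\|[T_1,M_{b_\nu}]\|\le1,\qquad\|[T_2,M_{b_\nu}]\|\ge\nu.$$
Replacing $b_\nu$ by $b_\nu(\rho^{-L}\cdot)-b_\nu(0)$ changes neither norm. So we may assume that $\|b_\nu(x)\|\le2^{-\nu}$ for $|x|\le\nu$. Then $b=\bigoplus_\nu b_\nu$ is norm continuous.

The commutators with $M_b$ are defined as forms on compactly supported functions, and they are the direct sums of the commutators with $M_{b_\nu}$. Thus $[T_1,M_b]$ is bounded and $[T_2,M_b]$ is not. ∎

*Proof of Corollary 1.5.* Neither of $\xi_1/|\xi|$ and $\xi_2/|\xi|$ is a function of the other. The same is true of $\operatorname{sgn}\xi$ and $|\xi|^{is}$, for which we take $\rho=e^{2\pi/|s|}$. So Theorem 1.4 provides $b$.

As in [GPTV], put $W=Z^*Z$ with $Z=\begin{pmatrix}1&b\\0&1\end{pmatrix}$. The norm of $f$ in $L_2(W)$ is $\|Zf\|_2$, and
$$ZT_iZ^{-1}=\begin{pmatrix}T_i&-[T_i,M_b]\\0&T_i\end{pmatrix}.$$
Hence $T_i$ is bounded on $L_2(W)$ if and only if $[T_i,M_b]$ is bounded. ∎
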